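\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\op{\mathrm{op}}
\newcommand\Alg{\operatorname{Alg}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\colim{\operatorname{colim}}
\newcommand\hocolim{\operatorname{hocolim}}
\newcommand\supp{\operatorname{supp}}
\newcommand\sk{\operatorname{sk}}
\newcommand\SSet{\mathbf{SSet}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Pos{\mathbf{Pos}}
\newcommand\ca{\mathcal A}
\newcommand\cc{\mathcal C}
\newcommand\cm{\mathcal M}
\newcommand\cp{\mathcal P}
\newcommand\ct{\mathcal T}
\newcommand\cv{\mathcal V}
\newcommand\FF{\mathbb F}
\newcommand\pp{\mathbin{\square}}


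\begin{document}
\title[Rigidification over cartesian model categories]
{Rigidification of algebras over cartesian model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosick\'y asked which monoidal model categories can replace simplicial sets in the rigidification theorem of Badzioch and Bergner. We give a necessary and sufficient condition for combinatorial cartesian model categories with all objects cofibrant. For Cisinski model structures it says that filtered colimits, supports, and orbits of symmetric groups off the fat diagonal are homotopy colimits. It holds for quasi-categories and $n$-quasi-categories, and fails for genuine $G$-spaces and simplicial coalgebras. We also determine the ordinary theories which admit rigidification over every cartesian Cisinski model category.
\end{abstract}

\maketitle

\section{Introduction}

Over simplicial sets, the strict algebras and the homotopy algebras of an algebraic theory form Quillen equivalent model categories. This is due to Badzioch \cite{Ba} for one sort and to Bergner \cite{Be} for many. Rosick\'y \cite{R} asked whether the theorem holds over an arbitrary finitely combinatorial monoidal model category $\cv$. Assuming that all objects of $\cv$ are cofibrant, he gave a sufficient condition in terms of decompositions of cofibrant weights (\cite{R}, 3.3). Bourke \cite{Bo} verified this condition for $\Cat$, and Bergner and Rezk \cite{BR} proved the theorem for $\Theta_n$-spaces. We answer the question for all cartesian $\cv$ with all objects cofibrant.

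Theorem \ref{general} says that rigidification holds for all theories exactly when filtered colimits preserve weak equivalences and the weights $n\mapsto Y^n$ attached to cofibrations $X\to Y$ are homotopy invariant. The model structures on strict algebras then exist automatically. When $\cv$ is a topos and cofibrations are the monomorphisms, the condition becomes explicit (Theorem \ref{cisinski}): filtered colimits, supports of objects, and orbits of $\Sigma_n$ off the fat diagonal of $Y^n$ have to be homotopy colimits. Consequently, rigidification holds for every cartesian regular localizer, in particular for quasi-categories and $n$-quasi-categories. It fails for genuine $G$-spaces, although they satisfy all standing assumptions of \cite{R}, and for simplicial coalgebras over any field.

One can also fix the theory and vary $\cv$. An ordinary theory admits rigidification over all the toposes above if and only if none of its operations is cyclically symmetric in variables on which it depends (Theorem \ref{asym}). Finally, we show that, in any combinatorial model category with all objects cofibrant, trivial fibrations carry Mal'tsev operations and every simplicial object is Reedy cofibrant (Theorem \ref{reedy}). It follows that homotopy group objects can be made strict over every simplicial $\cv$ of our kind, even where the general theorem fails (Theorem \ref{groups}). We do not treat non-cartesian tensor products, or theories with limits other than products.

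The closest results concern operads: Spitzweck \cite{Sp} treats $\Sigma$-cofibrant ones, and Pavlov and Scholbach \cite{PS} characterize rectification by symmetric flatness. Our flatness condition is modelled on theirs. The difference is that the diagonals are part of the structure here, so that $\Sigma_n$ is only asked to act freely away from them. We also use product-preserving Kan extensions \cite{BD}, skeletal filtrations in the style of \cite{BM} and \cite{RV}, and the fat small object argument \cite{MRV}.

By a \emph{base} we mean a combinatorial model category $\cv$ which is cartesian closed, is a monoidal model category for the cartesian product, and has all objects cofibrant. A base is left proper and its finite products preserve weak equivalences. Sets are identified with coproducts of copies of the terminal object $1$, and thus ordinary categories with $\cv$-categories. We write $+$ for coproducts, $0$ for the initial object and $\pp$ for the pushout product. Categories $[\cc,\cv]$ of $\cv$-functors carry the projective model structure, and $H_c\to H$ denotes a cofibrant replacement. For $H:\cc^{\op}\to\cv$ and $K:\cc\to\cv$, the weighted colimit is
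$$
H\ast K=K\ast H=\int^{c}H(c)\times K(c).
$$
Our references are \cite{K} for enriched categories and \cite{H}, \cite{Ho} for model categories.

\section{Homotopy algebras}

Let $\cv$ be a base. Every functor $-\ast K$ is left Quillen. If $H$ is cofibrant, induction over its cells shows that $H\ast-$ preserves objectwise weak equivalences and sends objectwise cofibrations to cofibrations. In particular, $H_c\ast K_c$ maps to both $H_c\ast K$ and $H\ast K_c$ by weak equivalences.

\begin{defi}
We say that $H\ast K$ \emph{is a homotopy colimit} if $H_c\ast K\to H\ast K$, or equivalently $H\ast K_c\to H\ast K$, is a weak equivalence. Following \cite{R}, the weight $H$ is \emph{homotopy invariant} if this holds for all $K$. Equivalently, $H\ast-$ preserves objectwise weak equivalences.
\end{defi}

A \emph{theory} is a small $\cv$-category $\ct$ with finite products. An \emph{algebra} is a $\cv$-functor $\ct\to\cv$ preserving finite products, and a \emph{homotopy algebra} preserves them up to weak equivalence. Let $U:\Alg(\ct)\to[\ct,\cv]$ be the inclusion of algebras, $F$ its left adjoint and $\eta$ the unit.

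There is an enriched left Bousfield localization $\cm_\ct$ of $[\ct,\cv]$ whose fibrant objects are the fibrant homotopy algebras (\cite{R}, 2.7 and \cite{Bar}, 4.46). Its weak equivalences will be called \emph{local equivalences}. A morphism $f$ between cofibrant objects is a local equivalence if and only if $[\ct,\cv](f,M)$ is a weak equivalence for every fibrant homotopy algebra $M$. A local equivalence between homotopy algebras is an objectwise weak equivalence.

\begin{defi}
A theory $\ct$ \emph{admits rigidification} if $\eta_W:W\to UFW$ is a local equivalence for each cofibrant $W$ in $[\ct,\cv]$.
\end{defi}

\begin{rem}\label{meaning}
(1) Suppose that $BW\to W$ is a natural objectwise weak equivalence and that all $\eta_{BW}$ are local equivalences. If $\ct$ admits rigidification, we can take $BW=W_c$. The zig-zag $W\leftarrow BW\to UFBW$ shows that every homotopy algebra is objectwise weakly equivalent to an algebra. It also shows that $FB$ sends local equivalences to objectwise weak equivalences and is a homotopy inverse of $U$. Thus $U:\Alg(\ct)\to\cm_\ct$ is an \emph{equivalence of homotopy theories}, i.e., it induces an equivalence of the $\infty$-categorical localizations.

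(2) Suppose that $\Alg(\ct)$ has the projective model structure, with objectwise weak equivalences and fibrations. Since $F$ inverts the morphisms at which we localize, $(F,U)$ is a Quillen pair between $\cm_\ct$ and $\Alg(\ct)$. The functor $U$ preserves and reflects weak equivalences. Hence $\ct$ admits rigidification if and only if $(F,U)$ is a Quillen equivalence, if and only if $U$ is an equivalence of homotopy theories (\cite{Ho}, 1.3.13 and 1.3.16). This is the form of the theorem in \cite{Ba}, \cite{Be} and \cite{R}.
\end{rem}

The strict half of the next lemma is classical (see \cite{BD}).

\begin{lemma}\label{day}
Let $\ct$ be a theory and $A:\ct\to\cv$. If $A$ is an algebra then $-\ast A$ preserves finite products. If $A$ is a cofibrant homotopy algebra then $-\ast A$ preserves them up to weak equivalence.
\end{lemma}
\begin{proof}
We have $1\ast A=\ct(-,1)\ast A=A(1)$. Let $\delta:\ct\to\ct\times\ct$ be the diagonal. The left Kan extension of $A$ along $\delta$ is $\delta_!A(s,t)=A(s\times t)$. Write $(A\boxtimes A)(s,t)=A(s)\times A(t)$. The comparison morphism
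$$
(H\times H')\ast A\to(H\ast A)\times(H'\ast A)
$$
is obtained by applying $(H\boxtimes H')\ast-$ to $\delta_!A\to A\boxtimes A$. The latter is an isomorphism in the first case, and a weak equivalence between cofibrant objects in the second.
\end{proof}

Since $j_!A(s)=\ct'(j-,s)\ast A$, left Kan extension along a $\cv$-functor $j:\ct\to\ct'$ between theories preserves algebras and cofibrant homotopy algebras.

Let $\cp$ be the free completion of the $\cv$-category $\ct$ under finite products. Its objects are finite families $a=(a_i)$ of objects of $\ct$, and
$$
\cp(a,b)=\prod_j\coprod_i\ct(a_i,b_j).
$$
Let $\iota:\ct\to\cp$ be the inclusion and $\pi:\cp\to\ct$ the product functor, so that $\pi\iota=\mathrm{Id}$. The restriction $\iota^*$ has the right adjoint $W\mapsto W^\times$, where $W^\times(a)=\prod_iW(a_i)$. This right adjoint is fully faithful, and $\pi^*A\cong A^\times$ for each algebra $A$. Since $\pi_!W^\times$ is an algebra, it is the reflection of $W$. Thus
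$$
FW(s)=H^s\ast W^\times,\qquad\text{where } H^s=\ct(\pi-,s).
$$

\begin{lemma}\label{unit}
The unit $\eta_W$ is a local equivalence if and only if $H^s\ast W^\times$ is a homotopy colimit for each $s$ in $\ct$.
\end{lemma}
\begin{proof}
Let $Q\to W^\times$ be a cofibrant replacement in $[\cp,\cv]$, and consider
$$
\xymatrix{\iota^*Q\ar[r]\ar[d]&\pi_!Q\ar[d]\\ W\ar[r]^{\eta_W}&FW.}
$$
The left morphism is an objectwise weak equivalence. Both upper objects are cofibrant, because $(-)^\times$ and $\pi^*$ are right Quillen. Mapping the upper row into a fibrant homotopy algebra $M$ gives
$$
[\cp,\cv](Q,\pi^*M)\to[\cp,\cv](Q,M^\times).
$$
This is a weak equivalence, since $\pi^*M\to M^\times$ is a weak equivalence between fibrant objects. So the upper morphism is a local equivalence. By \ref{day}, the right morphism joins two homotopy algebras. It is therefore a local equivalence if and only if its components $H^s\ast Q\to H^s\ast W^\times$ are weak equivalences.
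\end{proof}

\begin{defi}
For an object $X$ of $\cv$, let $\FF_X$ be the $\cv$-category whose objects are finite sets, with $\FF_X(m,n)=(n+X)^m$ and composition given by substitution. Thus $\FF=\FF_0$ is the category of finite sets. A morphism $X\to Y$ determines the \emph{weight of powers}
$$
Y^\bullet:\FF_X^{\op}\to\cv,\qquad n\mapsto Y^n.
$$
\end{defi}

The $\cv$-category $\FF_X^{\op}$ is a theory, and $Y\mapsto Y^\bullet$ is an equivalence from the category of objects under $X$ to its algebras. Note that $X^\bullet=\FF_X(-,\emptyset)$.

Let $\FF_\ct$ be the ordinary category of finite families of objects of $\ct$ and functions preserving the labels. It has an evident functor to $\cp^{\op}$. We write $n\cdot t$ for the constant family on a finite set $n$. Given $W:\ct\to\cv$ and $H:\cp^{\op}\to\cv$, define $H_W:\FF_\ct\to\cv$ by
$$
H_W(a)=H\ast W[a]^\times,\qquad W[a]=W+\coprod_i\ct(a_i,-).
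$$
Then $H_W(\emptyset)=H\ast W^\times$, and $H_0$ is the restriction of $H$ to $\FF_\ct$. The functor $W\mapsto H_W$ preserves filtered colimits.

\begin{lemma}\label{cell}
Let $W\to W'$ be a pushout of $X\times\ct(t,-)\to Y\times\ct(t,-)$. Then $n\mapsto H_W(a+n\cdot t)$ extends to a $\cv$-functor $K_a:\FF_X\to\cv$, and
$$
H_{W'}(a)\cong Y^\bullet\ast K_a
$$
naturally in $a$ and $H$. The morphism $H_W(a)\to H_{W'}(a)$ is induced by $X^\bullet\to Y^\bullet$.
\end{lemma}
\begin{proof}
Replacing $W$ by $W[a]$, we may assume that $a=\emptyset$. The object $W[n\cdot t]$ is the pushout of
$$
W\leftarrow X\times\ct(t,-)\to\FF_X(1,n)\times\ct(t,-),
$$
which makes it a $\cv$-functor of $n\in\FF_X$. The functor $Y^\bullet\ast-$ sends $\FF_X(1,-)$ to $Y$ and a constant functor to its value. Hence $W'=\int^nY^n\times W[n\cdot t]$. By \ref{day}, $W'^{\times}=\int^nY^n\times W[n\cdot t]^\times$. It remains to apply $H\ast-$.
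\end{proof}

A \emph{cell complex} is built from $0$ by a transfinite composite of such pushouts, with $X\to Y$ cofibrations. Every cofibrant $W$ is a retract of a cell complex.

\section{Rigidification}

\begin{theo}\label{general}
For a base $\cv$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] every theory admits rigidification,
\item[(ii)] for every theory $\cc$ and every cofibrant $W:\cc\to\cv$, the algebra $FW$ is a homotopy invariant weight, and
\item[(iii)] weak equivalences are closed under filtered colimits, and the weight $Y^\bullet:\FF_X^{\op}\to\cv$ is homotopy invariant for every cofibration $X\to Y$.
\end{enumerate}
If they hold then, for every theory $\ct$, the category $\Alg(\ct)$ has the projective model structure and is Quillen equivalent to $\cm_\ct$.
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii): Put $A=FW$ and let $K:\cc^{\op}\to\cv$. We form a theory $\ct$ by adding to $\cc$ a new sort whose operations are given by $K$. Its objects are pairs $(c,k)$ with $c\in\cc$ and $k$ a finite set, and
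$$
\ct((c,k),(d,l))=\cc(c,d)\times(K(c)+k)^l.
$$
Composition is given by substitution and the action of $\cc$ on $K$. The product of $(c,k)$ and $(d,l)$ is $(c\times d,k+l)$. The $\cv$-functor $j:\cc\to\ct$, $j(c)=(c,\emptyset)$, preserves finite products. If $s$ is the pair consisting of the terminal object and a singleton, then $\ct(j-,s)=K$.

Since $j_!$ and $j^*$ preserve algebras, $j_!\eta_W:j_!W\to j_!A$ is the reflection of the cofibrant object $j_!W$. By (i), it is a local equivalence. Lift $\eta_W$ to $W\to A_c$. By (i) again, this is a local equivalence between cofibrant objects. Since $j^*$ preserves fibrant homotopy algebras, $j_!W\to j_!A_c$ is a local equivalence too. Therefore $j_!A_c\to j_!A$ is a local equivalence between homotopy algebras. Its component at $s$ is $A_c\ast K\to A\ast K$, which is thus a weak equivalence.

(ii)$\Rightarrow$(iii): Let $X\to Y$ be a cofibration and $\cc=\FF_X^{\op}$. The pushout $W$ of
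$$
\FF_X(-,\emptyset)\leftarrow X\times\FF_X(-,1)\to Y\times\FF_X(-,1)
$$
is cofibrant. Morphisms $W\to Z^\bullet$ correspond to morphisms $Y\to Z$ under $X$. So $FW=Y^\bullet$.

Next, let $\mu$ be a non-zero ordinal. The poset $\cc=\mu^{\op}$ is a theory whose algebras have subterminal values. Hence the reflection of $\coprod_{\alpha<\mu}\cc(\alpha,-)$ is the constant functor $1$. Its homotopy invariance means that colimits of $\mu$-chains preserve weak equivalences. Closure under colimits of chains implies closure under filtered colimits (see \cite{AR}, 1.7).

(iii)$\Rightarrow$(i): Let $H\to H'$ be an objectwise weak equivalence in $[\cp^{\op},\cv]$. We claim that $H_W\to H'_W$ is an objectwise weak equivalence for each cofibrant $W$. This is clear for $W=0$. It passes through a cell attachment by \ref{cell} and the invariance of $Y^\bullet$, through limit stages by closure under filtered colimits, and to retracts. Apply the claim to $(H^s)_c\to H^s$, evaluate at $\emptyset$, and use \ref{unit}.

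We turn to the model structure. The category $\Alg(\ct)$ is reflective and closed under filtered colimits in $[\ct,\cv]$, hence locally presentable. Let $X\to Y$ be a trivial cofibration, and let $A\to A'$ be a pushout in $\Alg(\ct)$ of $F(X\times\ct(t,-))\to F(Y\times\ct(t,-))$. By \ref{cell}, applied to $W=UA$ and $H=H^s$, the morphism $A(s)\to A'(s)$ has the form $X^\bullet\ast K\to Y^\bullet\ast K$. It is a weak equivalence because $X^\bullet\to Y^\bullet$ is a weak equivalence between homotopy invariant weights. By (iii), transfinite composites of such morphisms are weak equivalences as well. So the projective model structure exists (\cite{H}, 11.3.2), and \ref{meaning}(2) applies.
\end{proof}

\begin{exam}\label{coalg}
Let $\cv$ be the category of simplicial cocommutative coalgebras over a field $k$, with injections as cofibrations and homology isomorphisms as weak equivalences \cite{G}. Products are tensor products and colimits are formed in vector spaces, so $\cv$ is a base. We show that it does not satisfy \ref{general}.

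Let $Y=k\oplus kx$ be the constant coalgebra with $x$ primitive. It is graded by the degree in $x$, and the part of $Y^\bullet:\FF^{\op}\to\cv$ of degree one is $n\mapsto k^n$. The subfunctor $\partial\subseteq\FF(3,-)$ of non-injective maps consists of three copies of $\FF(2,-)$ glued along $\FF(1,-)$. In degree one, $Y^\bullet\ast\partial\to Y^3$ is thus a map $k^4\to k^3$, and it has a kernel. The double mapping cylinder of $\FF(3,-)\leftarrow\partial\to\FF(3,-)$ maps to the pushout by an objectwise weak equivalence. After applying $Y^\bullet\ast-$, the cylinder has non-zero $H_1$ while the pushout is constant. Hence $Y^\bullet$ is not homotopy invariant.
\end{exam}

\section{Fat diagonals}

We will analyse $Y^\bullet\ast K$ by the number of variables. For a functor $K$ defined on the subsets of a finite set $n$, put $L_nK=\colim_{m\subsetneq n}K(m)$. For $f:K\to K'$, let
$$
\lambda_n(f):K(n)+_{L_nK}L_nK'\to K'(n)
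$$
be the induced morphism. Adding the subsets one at a time shows that
\begin{equation}\label{cube}
f(n)=\lambda_n(f)\circ g,\quad\text{with $g$ a composite of pushouts of $\lambda_m(f)$, $m\subsetneq n$.}
\end{equation}
If $K$ takes values in sets and injections, and $K(m)\cap K(m')=K(m\cap m')$ in $K(n)$, then $L_nK$ is the union of the $K(m)$ with $m\subsetneq n$.

The object $\FF_X(a,b)$ is the coproduct, over all partial functions $\varphi$ from $a$ to $b$, of the powers $X^{a\setminus\operatorname{dom}\varphi}$. Let $\partial^n\subseteq\FF_X(n,-)$ consist of the summands where $\varphi$ is not an everywhere defined injection. Given $X\to Y$, we get a $\Sigma_n$-equivariant morphism
$$
d_n:Y^\bullet\ast\partial^n\to Y^n.
$$

\begin{lemma}\label{filtration}
Let $f:K\to K'$ be a morphism in $[\FF_X,\cv]$. Then $Y^\bullet\ast f$ is, naturally in $f$, the composite of a sequence whose $n$-th term, $n\geq0$, is a pushout of $(\lambda_n(f)\pp d_n)/\Sigma_n$. The term with $n=0$ is the pushout of $f(\emptyset)$ along $K(\emptyset)\to Y^\bullet\ast K$.
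\end{lemma}
\begin{proof}
Let $\sk_n(a,b)\subseteq\FF_X(a,b)$ consist of the summands where the image of $\varphi$ has at most $n$ elements, and let $\sk_{-1}=0$. Let $\partial_n\subseteq\FF_X(-,n)$ consist of the summands where $\varphi$ is not surjective. Then $\partial_n=\colim_{m\subsetneq n}\FF_X(-,m)$, so $\partial_n\ast K=L_nK$.

A partial function with an $n$-element image factors as a partial surjection onto $n$ followed by an injection. This factorization is unique up to the free action of $\Sigma_n$. Comparing summands, we see that $\sk_{n-1}\to\sk_n$ is a pushout of
$$
\bigl((\partial_n\to\FF_X(-,n))\pp(\partial^n\to\FF_X(n,-))\bigr)/\Sigma_n .
$$
The functor
$$
(M,K)\mapsto\int^{a,b}K(a)\times M(a,b)\times Y^b
$$
is cocontinuous in each variable. So taking pushout corners with $f$ sends this decomposition of $0\to\FF_X(-,-)$ to the required decomposition of $Y^\bullet\ast f$.
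\end{proof}

A \emph{Cisinski base} is a base which is a Grothendieck topos and whose cofibrations are the monomorphisms (cf.\ \cite{C}). In the rest of this section, $\cv$ is a Cisinski base. Sheafification preserves colimits and finite limits. Therefore, whether a morphism built from colimits and finite products is a monomorphism, or a square is a pushout, can be checked in $\Set$, and we will argue with elements.

For example, let $X\to Y$ be a monomorphism. In $\Set$, the weight $Y^\bullet$ is the filtered colimit of the representables $\FF_X(-,b)$ with $b\subseteq Y\setminus X$ finite. So $d_n$ is the inclusion of the tuples having a repeated entry or an entry in $X$. For $X=0$, its domain is the \emph{fat diagonal} $D_nY\subseteq Y^n$. The \emph{support} $\supp Y$ is the image of $Y\to1$.

\begin{defi}
Let $G$ be a finite group. A $G$-equivariant monomorphism $d:D\to E$ is \emph{flat} if $(z\pp d)/G$ is a weak equivalence for each $G$-equivariant morphism $z$ which is a trivial cofibration in $\cv$.
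\end{defi}

\begin{rem}\label{flat}
(1) The morphism $(z\pp d)/G$ is always a monomorphism. Hence flat morphisms are closed under pushouts, composition and induction to larger groups. If $d$ and $d'd$ are flat and $d'$ is a monomorphism, then $d'$ is flat. If $d$ is flat for $G$ and $d'$ for $G'$, then $d\pp d'$ is flat for $G\times G'$, because
$$
(z\pp d\pp d')/(G\times G')=\bigl(((z\pp d)/G)\pp d'\bigr)/G'.
$$

(2) The morphism $d$ is flat if and only if, for every $G$-object $Z$, the square
$$
\xymatrix{(Z\times D)_{hG}\ar[r]\ar[d]&(Z\times E)_{hG}\ar[d]\\ (Z\times D)/G\ar[r]&(Z\times E)/G}
$$
comparing homotopy orbits with orbits is a homotopy pushout. Indeed, every weak equivalence $z:Z'\to Z$ of $G$-objects gives a square of strict orbits of this shape. Flatness says that it is a homotopy pushout when $z$ is a monomorphism. By mapping cylinders and the pasting law, this is equivalent to the same property for all $z$. It is also equivalent to the property for projective cofibrant replacements $z$, and these give the displayed squares.
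\end{rem}

\begin{lemma}\label{relative}
Assume that $D_nY\to Y^n$ is flat for $\Sigma_n$, for all $n$ and $Y$. Then $d_n$ is flat for every monomorphism $X\to Y$ and every $n$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $D^k\subseteq Y^n$ consist of the tuples having a repeated entry or at least $k$ entries in $X$. Then $D^{n+1}=D_nY$, and $D^1$ is the domain of $d_n$. For $1\leq k\leq n$, the complement of $D^{k+1}$ in $D^k$ consists of the injective tuples with exactly $k$ entries in $X$. So $D^{k+1}\to D^k$ is a pushout of the morphism induced from $\Sigma_k\times\Sigma_{n-k}$ to $\Sigma_n$ by
$$
(D_kX\to X^k)\pp d_{n-k}.
$$
By \ref{flat}(1), $D_nY\to D^1$ is flat. Its composite with $d_n$ is flat by assumption, so $d_n$ is flat.
\end{proof}

\begin{theo}\label{cisinski}
Over a Cisinski base, every theory admits rigidification if and only if the following conditions hold:
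\begin{enumerate}
\item[(a)] weak equivalences are closed under filtered colimits,
\item[(b)] $\hocolim_{[q]\in\Delta^{\op}}Y^{q+1}\to\supp Y$ is a weak equivalence for each $Y$, and
\item[(c)] the fat diagonal $D_nY\to Y^n$ is flat for $\Sigma_n$, for each $n$ and $Y$.
\end{enumerate}
\end{theo}
\begin{proof}
Assume that every theory admits rigidification. By \ref{general}, (a) holds and $Y^\bullet:\FF^{\op}\to\cv$ is homotopy invariant. The left Quillen functor $Y^\bullet\ast-$ then preserves all weak equivalences, and hence homotopy colimits. The functor $n\mapsto\supp n$ is the homotopy colimit of the representables $n\mapsto n^{q+1}$, since for $n\neq\emptyset$ there is an extra degeneracy. Applying $Y^\bullet\ast-$ gives (b).

Let $z$ be $\Sigma_n$-equivariant and a trivial cofibration in $\cv$. The group $\Sigma_n$ acts freely on injections with domain $n$. So each component of
$$
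\bigl(z\pp(\partial^n\to\FF(n,-))\bigr)/\Sigma_n
$$
is a pushout of a coproduct of copies of $z$. Applying $Y^\bullet\ast-$ gives (c).

Conversely, assume (a), (b) and (c). Let $X\to Y$ be a monomorphism and write $P(K)=Y^\bullet\ast K$ for $K:\FF_X\to\cv$. By \ref{general}, we have to show that $P$ preserves objectwise weak equivalences. Using mapping cylinders, it suffices to treat an objectwise trivial cofibration $f:K\to K'$.

We first add a variable. Put $K_+=K(-+1)$ and $f_+=f(-+1)$. For $m\subseteq n$, the function $n+1\to m+1$ collapsing $n\setminus m$ to the added point gives a retraction $K_+(n)\to K_+(m)$. It maps $K_+(m')$ into $K_+(m\cap m')$. The same holds for $K'$, compatibly with $f$. Hence, inside $K'_+(n)$, both $K_+$ and $K'_+$ preserve intersections, and
$$
K_+(n)\cap K'_+(m)=K_+(m).
$$
So $\lambda_n(f_+)$ is a monomorphism. By \eqref{cube} and induction, it is a weak equivalence. Now \ref{filtration} and \ref{relative} show that $P(f_+)$ is a trivial cofibration.

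We then remove the variable. The colimit injections $K(n+1)\times Y^n\times Y\to P(K)$ define a morphism $P(K_+)\times Y\to P(K)$. Its composite with the morphism induced by $K\to K_+$ is the projection $P(K)\times Y\to P(K)$. Thus $P(f)\times Y$ is a retract of $P(f_+)\times Y$, and so is a weak equivalence. Then all $P(f)\times Y^{q+1}$ are weak equivalences. Since a product with a fixed object preserves homotopy colimits, (b) implies that $P(f)\times\supp Y$ is a weak equivalence.

Finally, the square
$$
\xymatrix{K(\emptyset)\times\supp Y\ar[r]\ar[d]&P(K)\times\supp Y\ar[d]\\ K(\emptyset)\ar[r]&P(K)}
$$
is a pushout. Indeed, in $\Set$, either $\supp Y=1$, or $X=Y=\emptyset$ and $P(K)=K(\emptyset)$. Its left side is a monomorphism, so the gluing lemma shows that $P(f)$ is a weak equivalence.
\end{proof}

A Cisinski model structure on presheaves on a small category $\ca$ is \emph{regular} if each presheaf is canonically the homotopy colimit of the representables over it (\cite{C}, 3.4).

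\begin{coro}\label{regular}
Over a regular Cisinski base, the algebras of every theory $\ct$ have the projective model structure, and it is Quillen equivalent to $\cm_\ct$.
\end{coro}
\begin{proof}
Let $\cv_\infty$ be the $\infty$-category of $\cv$. Let $L$ be the colimit-preserving extension of $\ca\to\cv_\infty$ to presheaves of spaces on $\ca$. Regularity says that the restriction of $L$ to presheaves of sets is the localization $\cv\to\cv_\infty$. It therefore suffices to check (a), (b) and the square of \ref{flat}(2) objectwise, for sets regarded as spaces. A filtered colimit of sets is a homotopy colimit, the simplicial set $[q]\mapsto Y^{q+1}$ is contractible for $Y\neq\emptyset$, and $\Sigma_n$ acts freely on $Z\times(Y^n\setminus D_nY)$.
\end{proof}

\begin{exam}
Every Cisinski model structure on simplicial sets or on $\Theta_n$-sets is regular (\cite{C}, 8.2.9; see also \cite{A}). So \ref{regular} applies to Joyal's model structure for quasi-categories and to Ara's for $n$-quasi-categories, both of which are cartesian. It also applies to every cartesian left Bousfield localization of the injective model structure on simplicial presheaves, which recovers the theorems for simplicial sets and $\Theta_n$-spaces. In each case, the theory may be enriched in the base.
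\end{exam}

\section{Asymmetric theories}

In this section, $\ct$ is an ordinary category with finite products, and $C_p$ is the cyclic group of order $p$.

\begin{defi}
We call $\ct$ \emph{asymmetric} if, for all objects $s,t,u$ and all primes $p$, composition with the projection gives a bijection
$$
\ct(u,s)\to\ct(u\times t^p,s)^{C_p},
$$
where $C_p$ permutes the factors of $t^p$ cyclically.
\end{defi}

Theories coming from $\Sigma$-free operads, i.e., the rigid theories of \cite{SZ}, are asymmetric. So is the theory of groups, since a reduced word fixed by a permutation of the generators contains only fixed letters. The theories of commutative monoids, abelian groups and rings are not.

Call a morphism $f$ in $[\FF_\ct,\cv]$ a \emph{(trivial) $\Sigma$-cofibration} if each $\lambda_a(f)$ is a (trivial) cofibration in the projective model structure on objects with an action of $\Aut(a)$. Both classes are closed under pushouts, transfinite composites and retracts. By \eqref{cube}, trivial $\Sigma$-cofibrations are exactly the $\Sigma$-cofibrations which are objectwise weak equivalences. We say that $K$ is \emph{$\Sigma$-cofibrant} if $0\to K$ is a $\Sigma$-cofibration.

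\begin{lemma}\label{sigma}
Let $H:\cp^{\op}\to\cv$ be cofibrant, or let $H=H^s$ with $\ct$ asymmetric. Then its restriction $H_0$ to $\FF_\ct$ is $\Sigma$-cofibrant.
\end{lemma}
\begin{proof}
A set-valued $K$ is $\Sigma$-cofibrant if each $L_aK\to K(a)$ is injective and $\Aut(a)$ acts freely on its complement. This holds for the representables of $\FF_\ct$, where the complement consists of surjections onto $a$. The restriction of $\cp(-,b)$ is a coproduct of representables, which gives the first claim.

Let $K$ be the restriction of $H^s$. Asymmetry says that $K(a^g)\to K(a)^g$ is bijective whenever $g\in\Aut(a)$ has prime order. Given $b\subseteq a$, apply this to the involution $g$ exchanging the two halves of $a+_ba$. It follows that $K(b)\to K(a)$ is injective.

Suppose that $x\in K(b)\cap K(c)$, where $b,c\subseteq a$. The two images of $x$ in $K(a+_ba)$ coincide. By injectivity, so do its two images in $K(c+_{b\cap c}c)$. This common image is fixed by the involution, so $x\in K(b\cap c)$. Hence $L_aK\to K(a)$ is injective. An element of $K(a)$ with a non-trivial stabilizer is fixed by some $g$ of prime order, so it lies in $K(a^g)\subseteq L_aK$.
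\end{proof}

For a prime $p$, let $\cv_p$ be the category of simplicial sets with a $C_p$-action, with the genuine model structure. Its cofibrations are the monomorphisms, and its weak equivalences are the morphisms which are weak equivalences both on underlying simplicial sets and on fixed points. It is a Cisinski base.

\begin{theo}\label{asym}
For an ordinary theory $\ct$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\ct$ admits rigidification over every Cisinski base,
\item[(ii)] $\ct$ admits rigidification over $\cv_p$ for every prime $p$, and
\item[(iii)] $\ct$ is asymmetric.
\end{enumerate}
\end{theo}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii): Let $a$ be the family $(u,t,\dots,t)$, with $C_p$ permuting the $p$ copies of $t$. The object $W=\ct(u,-)+C_p\times\ct(t,-)$ of $[\ct,\cv_p]$ is cofibrant, and $H\ast W^\times$ is $H(a)$ with the action induced by that on $a$.

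Let $H\to H^s$ be a cofibrant replacement in $[\cp^{\op},\SSet]$. With the trivial action, it is one over $\cv_p$ too. In each simplicial degree, $H$ is a retract of a coproduct of representables. Since $\cp(a,b)^{C_p}=\cp(u,b)$, we get $H(a)^{C_p}=H(u)$, which is weakly equivalent to $\ct(u,s)$. By \ref{unit}, the map $H(a)^{C_p}\to\ct(u\times t^p,s)^{C_p}$ is a weak equivalence. This gives (iii).

(iii)$\Rightarrow$(i): Let $g:H\to H'$ be a morphism in $[\cp^{\op},\cv]$ whose restriction $g_0$ is a trivial $\Sigma$-cofibration. We claim that $g_W:H_W\to H'_W$ is a trivial $\Sigma$-cofibration for each cell complex $W$. By transfinite induction, it suffices to show that, if this holds for $W$ and $W\to W'$ is a cell attachment as in \ref{cell}, then
$$
H_{W'}+_{H_W}H'_W\to H'_{W'}
$$
is a trivial $\Sigma$-cofibration. By \ref{cell} and \ref{filtration}, this morphism is a composite of pushouts of the morphisms $e_n$, $n\geq1$, given by
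$$
e_n(a)=\bigl(\lambda_n(g_W(a+(-)\cdot t))\pp d_n\bigr)/\Sigma_n .
$$
Forming the corner morphism of a cube in two stages, we get
$$
\lambda_a(e_n)=\bigl(\lambda_{a+n\cdot t}(g_W)\pp d_n\bigr)/\Sigma_n .
$$
Here $\lambda_{a+n\cdot t}(g_W)$ is a projective trivial cofibration for the subgroup $\Aut(a)\times\Sigma_n$ of $\Aut(a+n\cdot t)$. The construction $(-\pp d_n)/\Sigma_n$ sends a generator $(\Aut(a)\times\Sigma_n)\times j$ to $\Aut(a)\times(j\pp d_n)$. Since $d_n$ is a cofibration, $\lambda_a(e_n)$ is a projective trivial cofibration. The claim follows. In particular, $g\ast W^\times$ is a weak equivalence for each cofibrant $W$.

Let $H=(H^s)_c$. Choose a cylinder $1+1\to I\to1$, and let $C=(H\times I)+_HH^s$ be the mapping cylinder of $H\to H^s$. The morphism $H+H^s\to C$ is a pushout of $H\times(1+1\to I)$. By \ref{sigma}, both $H\to C$ and $H^s\to C$ restrict to $\Sigma$-cofibrations, and these are trivial. So $-\ast W^\times$ sends both to weak equivalences. The replacement $H\to H^s$ is the composite of the first with a retraction of the second. Thus $H^s\ast W^\times$ is a homotopy colimit, and \ref{unit} applies.
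\end{proof}

\begin{exam}
The base $\cv_p$ is finitely combinatorial, and $\operatorname{Ex}^\infty$ is an enriched fibrant replacement functor preserving finite weighted limits. So it satisfies the standing assumptions of \cite{R}. Nevertheless, it contains a homotopy commutative monoid which is not weakly equivalent to any strict one.

The obstruction is the familiar transfer. Let $\ct$ be the theory of commutative monoids and put $M(t^n)=\mathbb N^n\wedge(EC_p)_+$, with $\mathbb N^n$ pointed at zero. The underlying simplicial set is weakly equivalent to $\mathbb N^n$, and the only fixed point is the base point. So $M$ is a homotopy algebra. A weakly equivalent strict algebra $A$ would have $\pi_0A=\mathbb N$ with the trivial action, and all its fixed points would lie in the component $0$. But if $x$ lies in the component $1$, then $\sum_{g\in C_p}gx$ is a fixed point in the component $p$.
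\end{exam}

\section{Simplicial bases}

The first two results of this section do not need a monoidal structure. The next lemma is related to the correspondence between cofibrant generation and stable independence found in \cite{LRV}.

\begin{lemma}\label{square}
Let $\cv$ be a combinatorial model category with all objects cofibrant. Let $e,f$ be commuting idempotents on an object $C$, and let $C_e$, $C_f$, $C_{ef}$ be the retracts given by $e$, $f$, $ef$. Then $C_e+_{C_{ef}}C_f\to C$ is a cofibration.
\end{lemma}
\begin{proof}
Choose a regular cardinal $\kappa$ such that $C$ and the domains and codomains of the generating cofibrations are $\kappa$-presentable. For sets $S$ and $S'$, let $B(S,S')$ be the colimit of the diagram of inclusions consisting of one copy of $C_{ef}$, a copy $C_e^a$ of $C_e$ for each $a\in S$, a copy $C_f^b$ of $C_f$ for each $b\in S'$, and a copy $C^{ab}$ of $C$ containing $C_e^a$ and $C_f^b$ for each pair $(a,b)$. Take $|S|=\kappa$, $|S'|=\kappa^+$ and $B=B(S,S')$.

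There is a retraction $\rho_{ab}:B\to C^{ab}=C$. On $C^{a'b'}$ it is the identity if $(a',b')=(a,b)$, it is $e$ if only $a'=a$, it is $f$ if only $b'=b$, and it is $ef$ otherwise. It maps $B(S,S'\setminus\{b\})$ into $C_e$ and $B(S\setminus\{a\},S')$ into $C_f$.

Since $B$ is cofibrant, there are $i:B\to Q$ and $r:Q\to B$ with $ri=\mathrm{id}$ and $Q$ cellular. By \cite{MRV}, 4.13, 4.14 and 4.8, $Q$ is the colimit of a diagram of $\kappa$-presentable objects $Q_x$ over a $\kappa$-directed poset, with the following property: for each non-empty down-closed subset $J$, the morphism from $Q(J)=\colim_{x\in J}Q_x$ to $Q$ is a cofibration.

Factor the restriction of $i$ to $C_{ef}$ through some $Q_{x_0}$. Extend this factorization to $C_e^a\to Q_{x_a}$ and to $C_f^b\to Q_{y_b}$, with $x_a,y_b\geq x_0$. The restriction of $r$ to $Q_{x_a}$ factors through some $B(S,S'_a)$ with $|S'_a|<\kappa$. Similarly, its restriction to $Q_{y_b}$ factors through some $B(S_b,S')$ with $|S_b|<\kappa$. Choose $b\notin\bigcup_{a\in S}S'_a$, and then $a\notin S_b$.

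Let $J$ and $J'$ be the down-sets of $x_a$ and $y_b$. Then $\rho_{ab}r$ maps $Q(J)$ into $C_e$ and $Q(J')$ into $C_f$. Hence it maps $Q(J\cap J')$ into $C_{ef}$. Together with the chosen factorizations of $i$, this exhibits the square $(C_{ef},C_e,C_f,C)$ as a retract of the square $(Q(J\cap J'),Q(J),Q(J'),Q)$. The corner morphism of the latter is the cofibration $Q(J\cup J')\to Q$.
\end{proof}

\begin{theo}\label{reedy}
Let $\cv$ be a combinatorial model category with all objects cofibrant.
\begin{enumerate}
\item[(1)] Each trivial fibration $p:E\to Z$ has a Mal'tsev operation, i.e., a morphism $m:E\times(E\times_ZE)\to E$ with
$$
m(x,y,y)=x,\qquad m(y,y,z)=z,\qquad pm(x,y,z)=px.
$$
\item[(2)] Each simplicial object in $\cv$ is Reedy cofibrant.
\end{enumerate}
\end{theo}
\begin{proof}
(1) On $C=E\times(E\times_ZE)$, the idempotents $e(x,y,z)=(x,y,y)$ and $f(x,y,z)=(y,y,z)$ commute. The first two equations define $m$ on $C_e+_{C_{ef}}C_f$, compatibly with the third. By \ref{square}, it extends to $C$.

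(2) We follow Moore's proof that simplicial groups are Kan complexes (cf.\ \cite{CKP}). Here $s_i$ and $d_i$ denote the degeneracies and faces of a simplicial object $X$. A lifting problem for its $q$-th latching morphism against $p$ consists of $h:X_q\to Z$ and $g_i:X_{q-1}\to E$, $0\leq i<q$, such that $pg_i=hs_i$ and $g_is_j=g_js_{i-1}$ for $j<i$. Let $w_{-1}$ be any lift of $h$, and put
$$
w_i=m(w_{i-1},\,w_{i-1}s_id_{i+1},\,g_id_{i+1}).
$$
This is well defined, $pw_i=h$ and $w_is_i=g_i$. For $j<i$, the inductive hypothesis $w_{i-1}s_j=g_j$ gives
$$
w_{i-1}s_id_{i+1}s_j=w_{i-1}s_js_{i-1}d_i=g_js_{i-1}d_i=g_id_{i+1}s_j .
$$
Hence $w_is_j=w_{i-1}s_j=g_j$. So $w_{q-1}$ solves the problem.
\end{proof}

A base is \emph{simplicial} if it is equipped with a left Quillen functor $\SSet\to\cv$ preserving finite products. The base of \ref{coalg} and the bases $\cv_p$ are examples. We call $W:\ct\to\cv$ \emph{free} if it has the form $\coprod_tX_t\times\ct(t,-)$.

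\begin{theo}\label{simplicial}
Let $\ct$ be a theory over a simplicial base, and assume that $\eta_W$ is a local equivalence for each free $W$. Then $U:\Alg(\ct)\to\cm_\ct$ is an equivalence of homotopy theories. If $\Alg(\ct)$ has the projective model structure then $\ct$ admits rigidification.
\end{theo}
\begin{proof}
Let $B_\bullet W$ be the canonical simplicial resolution of $W$ by free functors, and let $BW$ be its geometric realization. Objectwise there is an extra degeneracy, so $BW\to W$ is an objectwise weak equivalence.

Geometric realization in $\cv$ preserves finite products. By cocontinuity, it is enough to check this on representables, where it holds because $\SSet\to\cv$ preserves finite products. Hence
$$
H\ast(BW)^\times\cong|H\ast(B_\bullet W)^\times|.
$$
By \ref{reedy}, realization preserves all degreewise weak equivalences. Applying this to $(H^s)_c\to H^s$ and using \ref{unit}, we see that $\eta_{BW}$ is a local equivalence. The result follows from \ref{meaning}.
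\end{proof}

\begin{coro}
Let $\cv$ be a finitely combinatorial simplicial base with a fibrant approximation $\cv$-functor preserving finite weighted limits. Then every theory admits rigidification if and only if $Y^\bullet:\FF^{\op}\to\cv$ is homotopy invariant for each object $Y$.
\end{coro}
\begin{proof}
Necessity follows from \ref{general}. Under our assumptions, weak equivalences are closed under filtered colimits (\cite{D}, 7.3), and the projective model structures on algebras exist (\cite{R}, 2.3). A free $W$ is a cell complex using only cofibrations $0\to Y$. So the proof of (iii)$\Rightarrow$(i) in \ref{general} verifies the hypothesis of \ref{simplicial}.
\end{proof}

\begin{theo}\label{groups}
Over every simplicial base, strict group objects and homotopy algebras for the theory of groups have equivalent homotopy theories.
\end{theo}
\begin{proof}
We verify the hypothesis of \ref{simplicial}. Let $t$ be the generating object and $W=\coprod_kX_k\times\ct(t^k,-)$. Put $Y=\coprod_kk\times X_k$. The projections of the $t^k$ give a local equivalence $Y\times\ct(t,-)\to W$, which is inverted by $F$. So we may assume that $W=Y\times\ct(t,-)$.

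By \ref{cell}, $H\ast W^\times=Y^\bullet\ast K$, where $K:\FF\to\cv$ is given by $K(n)=H(n\cdot t)$. If $H$ is cofibrant then so is $K$, because representables restrict to coproducts of representables. Let $G(n)$ be the free group on $n$. By \ref{unit}, we have to show that $Y^\bullet\ast G^k$ is a homotopy colimit for each $k$.

Let $Q\to Y^\bullet$ be a cofibrant replacement. Call $K:\FF\to\Set$ \emph{good} if $Q\ast K\to Y^\bullet\ast K$ is a weak equivalence. Call a monomorphism between good functors \emph{good} if $Y^\bullet\ast-$ sends it to a cofibration; $Q\ast-$ always does. Representables are good. Good functors are closed under coproducts and, by \ref{day}, under finite products. By the gluing lemma, good monomorphisms are closed under coproducts, pushout products, pushouts along morphisms into good functors, and sequential composites.

Let $l_q$ be the inclusion into $\FF(q+1,-)$ of the tuples with two equal neighbouring entries. It is the $q$-th latching morphism of $[q]\mapsto\FF(q+1,-)$. Applying $Q\ast-$ and $Y^\bullet\ast-$ to this simplicial functor gives degreewise weakly equivalent simplicial objects, both Reedy cofibrant by \ref{reedy}. So $l_q$ is good.

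Let $G_n\subseteq G$ consist of the words of length at most $n$. For $\varepsilon\in\{\pm1\}^n$, let $l_\varepsilon$ be the inclusion into $\FF(n,-)$ of the tuples for which $x_1^{\varepsilon_1}\cdots x_n^{\varepsilon_n}$ is not reduced. Cutting $\varepsilon$ into maximal alternating blocks exhibits $l_\varepsilon$ as a pushout product of morphisms $l_q$. We have $G_0=1$, and $G_{n-1}\to G_n$ is a pushout of $\coprod_\varepsilon l_\varepsilon$. Hence $G$ is good, and so are its powers.
\end{proof}

\begin{exam}
The assumption that all objects are cofibrant cannot be dropped from \ref{groups}. Let $\ca$ be the category of finite connected posets. Simplicial posets form a cartesian, finitely combinatorial, simplicial model category, whose weak equivalences and fibrations are detected by the functors $\Pos(P,-)$, $P\in\ca$ (see \cite{R}, 2.3). A group object in posets has the discrete order, because inversion is monotone. So, for a strict group object $A$, the presheaf $P\mapsto\pi_0\Pos(P,A)$ on $\ca$ is constant.

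Let $\Phi(P)$ be the free abelian group on the set of monotone maps $P\to\{0<1\}$. The bar construction
$$
M(t^n)_q=\coprod_{P_0\to\dots\to P_q}\Phi(P_q)^n\times P_0
$$
has natural weak equivalences $\Pos(P,M(t^n))\to\Phi(P)^n$. So $M$ is a homotopy algebra for the theory of groups. Since $\Phi$ is not constant, $M$ is not weakly equivalent to a strict group object.
\end{exam}

\begin{thebibliography}{MRV}

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

\bibitem[A]{A} D. Ara, \emph{Higher quasi-categories vs higher Rezk spaces}, J. K-Theory 14 (2014), 701--749.

\bibitem[Ba]{Ba} B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. 155 (2002), 895--913.

\bibitem[Bar]{Bar} C. Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. 12 (2010), 245--320.

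\bibitem[BM]{BM} C. Berger and I. Moerdijk, \emph{On an extension of the notion of Reedy category}, Math. Z. 269 (2011), 977--1004.

\bibitem[Be]{Be} J. E. Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. 6 (2006), 1925--1955.

\bibitem[BR]{BR} J. E. Bergner and C. Rezk, \emph{Comparison of models for $(\infty,n)$-categories, I}, Geom. Topol. 17 (2013), 2163--2202.

\bibitem[BD]{BD} F. Borceux and B. Day, \emph{On product-preserving Kan extensions}, Bull. Austral. Math. Soc. 17 (1977), 247--255.

\bibitem[Bo]{Bo} J. Bourke, \emph{A colimit decomposition for homotopy algebras in Cat}, Appl. Categ. Structures 22 (2014), 13--28.

\bibitem[CKP]{CKP} A. Carboni, G. M. Kelly and M. C. Pedicchio, \emph{Some remarks on Maltsev and Goursat categories}, Appl. Categ. Structures 1 (1993), 385--421.

\bibitem[C]{C} D.-C. Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308 (2006).

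\bibitem[D]{D} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001), 177--201.

\bibitem[G]{G} P. G. Goerss, \emph{Simplicial chains over a field and $p$-local homotopy theory}, Math. Z. 220 (1995), 523--544.

\bibitem[H]{H} P. S. Hirschhorn, \emph{Model Categories and Their Localizations}, Amer. Math. Soc., 2003.

\bibitem[Ho]{Ho} M. Hovey, \emph{Model Categories}, Amer. Math. Soc., 1999.

\bibitem[K]{K} G. M. Kelly, \emph{Basic Concepts of Enriched Category Theory}, Cambridge University Press, 1982.

\bibitem[LRV]{LRV} M. Lieberman, J. Rosick\'y and S. Vasey, \emph{Cellular categories and stable independence}, arXiv:1904.05691.

\bibitem[MRV]{MRV} M. Makkai, J. Rosick\'y and L. Vok\v r\'\i nek, \emph{On a fat small object argument}, Adv. Math. 254 (2014), 49--68; numbering as in arXiv:1304.6974.

\bibitem[PS]{PS} D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018), 559--601.

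\bibitem[RV]{RV} E. Riehl and D. Verity, \emph{The theory and practice of Reedy categories}, Theory Appl. Categ. 29 (2014), 256--301.

\bibitem[R]{R} J. Rosick\'y, \emph{Rigidification of algebras over essentially algebraic theories}, Appl. Categ. Structures 23 (2015), 159--175; numbering as in arXiv:1206.0422.

\bibitem[Sp]{Sp} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

\bibitem[SZ]{SZ} S. Szawiel and M. Zawadowski, \emph{Theories of analytic monads}, arXiv:1204.2703.

\end{thebibliography}
\end{document}
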